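\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zl}{\overline{\mathbf{Z}}_\ell}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\g}{\widehat{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LG}{{}^LG}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
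\DeclareMathOperator{\rank}{rank}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SL}{\mathrm{SL}}

\title[Reduced fibers and congruences of discrete series]{Reduced fibers of moduli of Langlands parameters and congruences of discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every quasi-split reductive group $G$ over a non-archimedean local field, the primes $\ell$ modulo which the moduli space of Langlands parameters is reduced. For exceptional groups, some banal primes are not of this kind, and Dat, Helm, Kurinczuk, and Moss asked for an explanation in terms of the representation theory of $G$. We show that for unramified $G$, these are exactly the banal primes at which two generic Iwahori-spherical discrete series of the adjoint group become congruent. We also show that such a representation stays irreducible modulo a banal prime if and only if its adjoint $L$-value at $1$ is a unit.
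\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has order $q$ and characteristic $p$, and let $G$ be a quasi-split connected reductive group over $F$. Dat, Helm, Kurinczuk, and Moss constructed a scheme over $\Z[1/p]$ parametrizing the Langlands parameters of $G$, and proved that it is a flat and reduced local complete intersection~\cite{dhkm}; see also~\cite{zhu,fs}. In characteristic $0$, generic smoothness goes back to work of Bellovin~\cite{bellovin} and of Bellovin and Gee~\cite{bg}.

A prime $\ell\neq p$ is called \emph{$\LG$-banal} if the fiber of this scheme over $\overline{\mathbf{F}}_\ell$ is reduced. It is called \emph{banal} if it does not divide the pro-order of any compact open subgroup of $G(F)$. An explicit sufficient condition for $\ell$ to be $\LG$-banal is given in~\cite[\S5]{dhkm}. The two notions agree if $G$ is unramified without exceptional factors and $\ell$ exceeds the Coxeter number~\cite[Corollary 5.29]{dhkm}; see also~\cite{funck}.

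However, exceptional groups have banal primes which are not $\LG$-banal. This is unexpected. Shotton's work on the Breuil--M\'ezard conjecture for $\ell\neq p$~\cite{shotton} suggests that multiplicities in the special fiber come from congruences between representations of compact open subgroups, and at a banal prime there are none. Dat, Helm, Kurinczuk, and Moss therefore asked for an explanation of the discrepancy in terms of the representation theory of $G$~\cite[\S1.5]{dhkm}.

In this paper, we answer their question. The congruences responsible are between discrete series of the $p$-adic group itself. Fix an isomorphism $\C\cong\overline{\mathbf{Q}}_\ell$, and write $r_\ell(\pi)$ for the semisimplified reduction of an integral representation $\pi$.

\begin{thm}\label{thm-main}
Let $G$ be unramified, and let $\ell\neq p$. The following are equivalent:
\begin{enumerate}
\item $\ell$ is $\LG$-banal;
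\item $\ell$ is banal, and $r_\ell(\pi)$ is irreducible for every generic Iwahori-spherical discrete series $\pi$ of $G_{\ad}(F)$;
\item $\ell$ is banal, and $r_\ell(\pi)$ and $r_\ell(\pi')$ have no common constituent whenever $\pi$ and $\pi'$ are non-isomorphic generic Iwahori-spherical discrete series of $G_{\ad}(F)$.
\end{enumerate}
\end{thm}

For instance, if $\ell$ is an odd prime dividing $q^2+1$, then $\ell$ is banal for $G_2$, but the Steinberg representation occurs in the reduction of another discrete series (Example~\ref{ex-g2}).

The explanation also holds one component at a time. To a generic Iwahori-spherical discrete series $\pi$ we attach an irreducible component $X_\pi$ of the special fiber, by reducing a suitable integral model of its parameter (Proposition~\ref{prop-component}).

\begin{thm}\label{thm-lvalue}
Let $G$ be unramified, adjoint, and absolutely simple, let $\ell$ be banal, and let $\pi$ be a generic Iwahori-spherical discrete series of $G(F)$. The following are equivalent:
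\begin{enumerate}
\item $X_\pi$ is generically reduced;
\item $L(1,\pi,\Ad)$ is an $\ell$-adic unit;
\item $r_\ell(\pi)$ is irreducible.
\end{enumerate}
\end{thm}

This can be viewed as a local counterpart of Hida's theorem that adjoint $L$-values detect congruence primes of modular forms~\cite{hida}.

To pass from Theorem~\ref{thm-lvalue} to Theorem~\ref{thm-main}, we must control all other components, including the wildly ramified ones. We do this by determining the $\LG$-banal primes exactly, with no restriction on $p$, on $\ell$, or on the ramification of $G$.

Write the simply connected cover of the derived group of $G$ as $\prod_i\Res_{F_i/F}G_i$, with $G_i$ absolutely simple. Let $q_i$ be the order of the residue field of $F_i$. Let $J_i$ be the identity component of the fixed group of the inertia group of $F_i$ in $\hG_i$, and let $\sigma_i$ be the action of Frobenius on $J_i$. If $G_i$ is unramified, then $J_i=\hG_i$. A ramified triality form of $D_4$ gives type $G_2$, and a ramified form of $E_6$ gives type $F_4$. We define a set $\E(J_i,\sigma_i)$ by the last column of Table~\ref{table-main}, and we take it to be empty for the types not listed. The middle column is explained in~\S\ref{definitions}.

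\begin{table}[ht]
\begin{tabular}{l|l|l}
type & orders of the roots of $P$ & $\E$\\ \hline
$G_2$ & $1,2,3,6$ & $4$\\
${}^3D_4$ & $1,2,3,6,12$ & $4$\\
$F_4$ & $1,2,3,4,6,8,12$ & $5,9,10$\\
$E_6$ & $1,\ldots,6,8,9,12$ & $10$\\
${}^2E_6$ & $1,2,3,4,6,8,10,12,18$ & $5,9,14$\\
$E_7$ & $1,\ldots,10,12,14,18$ & $15,16$\\
$E_8$ & $1,\ldots,10,12,14,15,18,20,24,30$ & $11,16,21,22,25,26,27,28$
\end{tabular}
\medskip
\caption{The exceptional orders.}\label{table-main}
\end{table}

\begin{thm}\label{thm-list}
Let $G$ be quasi-split, and let $\ell\neq p$. Then $\ell$ is $\LG$-banal if and only if $\ell$ is banal and, for every $i$, the order of $q_i$ modulo $\ell$ does not belong to $\E(J_i,\sigma_i)$.
\end{thm}

We begin in \S\ref{deformations} by showing that a non-banal prime always gives a non-reduced component. At banal primes we follow the method of Bellovin~\cite[\S5]{bellovin}, which writes Frobenius in terms of a cocharacter associated to the monodromy operator and then locates the obstructions by their weights. We combine it in \S\ref{associated} and \S\ref{reducedness} with the passage to centralizers of inertia and the twisting by tori used in~\cite{dhkm}. This reduces Theorem~\ref{thm-list} to a finite calculation, which is done in \S\ref{calculations}. A calculation of this kind already underlies the discovery of the discrepancy in~\cite[Lemma 5.16, Remark 5.18]{dhkm}. The new point in Theorem~\ref{thm-list} is that the criterion is necessary and sufficient for every $G$ and every $\ell$.

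Theorems~\ref{thm-main} and~\ref{thm-lvalue} are proved in \S\ref{discrete}. Over $\C$, generic modules for the Iwahori--Hecke algebra are described by fixed points in Springer fibers, by work of Kazhdan and Lusztig~\cite{kl} and of Reeder~\cite{reeder}; we take the use of Euler classes from the latter. Xi~\cite{xi} extended the Kazhdan--Lusztig classification to those complex roots of unity which are not roots of the Poincar\'e polynomial. To work in characteristic $\ell$, we express the dimension of the generic module as the rank of a pairing on the integral $K$-theory of a smooth projective variety, and apply Poincar\'e duality. Banal representations of general linear and classical groups have been studied by other methods in~\cite{ms,droschl}. We do not treat the reduction of discrete series without Iwahori-fixed vectors.

\section{Definitions}\label{definitions}

Let $k=\overline{\mathbf{F}}_\ell$, the residue field of $\Zl$. Let $W_F\supset I_F$ be the Weil and inertia groups, and let $\Fr$ be an arithmetic Frobenius. Let $\omega:W_F\to k^\times$ be the cyclotomic character, so that $\omega(\Fr)=q$. Fix a continuous surjection $t_\ell:I_F\to\Z_\ell$. Its kernel has pro-order prime to $\ell$, and $t_\ell(\Fr\, w\,\Fr^{-1})=q\,t_\ell(w)$.

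Let $\hG$ be the pinned dual group, with maximal torus $\hT$, Weyl group $\Omega$, and Lie algebra $\g$. We write $X_G$ for the fiber over $k$ of the scheme of~\cite{dhkm}. Its $k$-points are the continuous $L$-homomorphisms $\varphi:W_F\to\hG(k)\rtimes W_F$, which we call \emph{parameters}. A simple group may have finite center.

Let $H$ be a pinned simple group, with maximal torus $T$ and Weyl group $\Omega_H$, and let $\sigma$ be a pinned automorphism. Put
\[ P_{H,\sigma}(x)=\prod_j(x^{d_j}-\eta_j), \]
where the $d_j$ are the degrees of the basic invariants of $\Omega_H$ and the $\eta_j$ are the eigenvalues of $\sigma$ on them. Up to a power of $q$, the corresponding finite reductive group has order $P_{H,\sigma}(q)$. By~\cite[Theorem 6.2]{springer}, the roots of $P_{H,\sigma}$ are exactly the eigenvalues of the elements of $\Omega_H\sigma$ on $X_*(T)\otimes\C$. Their orders are listed in the middle column of Table~\ref{table-main}. We call $(H,\sigma)$ \emph{classical} if it does not appear in that table.

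\begin{lemma}\label{lem-normalizer}
Let $T'\subset T$ be a subtorus. There is a homomorphism from the stabilizer of $T'$ in $\Aut(H)$ to $\Omega_H\rtimes\Out(H)$ which is compatible with the actions on $T'$ and with the projections to $\Out(H)$.
\end{lemma}
\begin{proof}
The pinning gives a Borel pair in the connected reductive group $Z_H(T')$. An automorphism stabilizing $T'$ can be multiplied by an element of $Z_H(T')$, unique modulo $T$, so that it preserves this pair. Its action on $T$ then defines the required element.
\end{proof}

In particular, if $\ell\nmid6|\Omega_H|$, then any group of automorphisms of a subtorus which is induced from $\Aut(H)$ has order prime to $\ell$. This applies to the Weyl group of any connected subgroup of $H$.

\begin{lemma}\label{lem-numerical}
Suppose $\ell$ is banal, and let $e_i$ be the order of $q_i$ modulo $\ell$. Then $e_i$ is not the order of a root of $P_{J_i,\sigma_i}$, and $\ell\nmid6|\Omega_{\hG_i}|$. If moreover $e_i\notin\E(J_i,\sigma_i)$, then $\ell$ exceeds the Coxeter number $h_i$ of $\hG_i$.
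\end{lemma}
\begin{proof}
The building of $G$ has a vertex which stays special over the maximal unramified extension. The reductive quotient of the corresponding parahoric subgroup has order divisible by $\prod_iP_{J_i,\sigma_i}(q_i)$. This proves the first assertion.

In the classical case, $P_{J_i,\sigma_i}$ is divisible by $x^d-1$ for every even $d$ with $2\leq d\leq h_i$. Since $q_i^{\ell-1}\equiv1$, it follows that $\ell>h_i+1$, which gives the other assertions. In the remaining cases we use $e_i\mid\ell-1$ and Table~\ref{table-main}. If $\ell\mid6|\Omega_{\hG_i}|$, every divisor of $\ell-1$ appears in the middle column. If $\ell\leq h_i$, every divisor of $\ell-1$ appears in one of the two columns.
\end{proof}

When $\ell\nmid6|\Omega_H|$, the Lie algebra of a connected reductive $k$-group $H$ is the direct sum of the Lie algebras of its connected center and of its simple factors. The Lie algebra of each simple factor carries a non-degenerate form invariant under all automorphisms. We use these facts without further comment.

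\section{Deformation theory}\label{deformations}

We need two results from~\cite[\S4, \S5.1]{dhkm}. First, $X_G$ is a local complete intersection of pure dimension $\dim\hG$. It is therefore reduced if and only if it is generically reduced. Second, its tangent space at $\varphi$ has dimension
\[ \dim\hG+\dim H^0(W_F,\g^*\otimes\omega), \]
where $W_F$ acts on $\g^*$ through $\varphi$. Thus $\varphi$ is a smooth point if and only if this $H^0$ vanishes, in which case we call $\varphi$ \emph{unobstructed}.

For $g\in Z_{\hG}(\varphi(I_F))^\circ$, the \emph{twist} $\varphi^g$ is the parameter which agrees with $\varphi$ on $I_F$ and sends $\Fr$ to $g\varphi(\Fr)$. Let $X_\varphi$ be the closure of the set of conjugates of twists of $\varphi$. The next lemma is also contained in~\cite{dhkm}.

\begin{lemma}\label{lem-components}
The $X_\varphi$ are the irreducible components of $X_G$. The component $X_\varphi$ is generically reduced if and only if some twist of $\varphi$ is unobstructed.
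\end{lemma}
\begin{proof}
The set of conjugates of twists is irreducible and constructible. It maps onto the orbit of $\varphi|_{I_F}$, with fibers of dimension at least $\dim Z_{\hG}(\varphi(I_F))$. It thus has dimension at least $\dim\hG$, so $X_\varphi$ is a component. Since $\varphi\in X_\varphi$, all components arise in this way. The last assertion holds because the smooth locus is open and stable under conjugation.
\end{proof}

A maximal $F$-torus $S\subset G$ determines a continuous section $w:\Gal_F\to\Omega\rtimes\Gal_F$ such that $X_*(S)$ is $X^*(\hT)$ with the action given by $w$. For this action,
\begin{equation}\label{eq-torsion}
H^0(W_F,(\Lie\hT)^*\otimes\omega)\cong S(F)[\ell]\otimes k.
\end{equation}
Since $G$ is quasi-split, every continuous section arises from some $S$~\cite{raghunathan}, \cite[Lemma 3.2.2]{kaletha}.

\begin{prop}\label{prop-nonbanal}
If $\ell$ is not banal, then $X_G$ is not reduced.
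\end{prop}
\begin{proof}
A compact open subgroup of $G(F)$ has an open normal pro-$p$ subgroup, so $G(F)$ contains an element of order $\ell$. This element is semisimple, and so lies in a maximal $F$-torus $S$. Let $w$ be the corresponding section.

The obstruction to lifting $w$ to $N_{\hG}(\hT)(k)\rtimes\Gal_F$ lies in $H^2(\Gal_F,\hT(k))$. This is a direct summand of $H^3(\Gal_F,X_*(\hT))$, which vanishes because $\Gal_F$ has strict cohomological dimension $2$. Let $\varphi_0$ be a lift. Choose a finite Galois extension $L/F$ such that $\Gal_L$ acts trivially on $\hG$ and the cocycle of $\varphi_0$ is trivial on $\Gal_L$.

Fix a regular $\nu\in X_*(\hT)$. For each root $\alpha$ of $\hG$, the map
\[ a_\alpha(x)=\prod_{\gamma\in\Gal(L/F)}\gamma^{-1}(x)^{\langle\alpha,w(\gamma)\nu\rangle} \]
is a non-trivial endomorphism of the torus $\Res_{L/F}\mathbf{G}_m$. Open subgroups of $L^\times$ are Zariski dense in this torus, so $a_\alpha(1+\mathfrak{m}_L)$ is infinite. The smooth $k^\times$-valued characters of $1+\mathfrak{m}_L$ which kill it therefore form a subgroup of infinite index. No group is a finite union of subgroups of infinite index. Hence there is a smooth character $\psi:L^\times\to k^\times$ such that every $\psi\circ a_\alpha$ is non-trivial on $1+\mathfrak{m}_L$.

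View $\nu\circ\psi$ as a homomorphism $W_L\to\hT(k)$. Let $\eta$ be a cocycle representing its corestriction to $W_F$, and put $\varphi=\eta\varphi_0$. On $W_L$ we have $\alpha\circ\eta=\psi\circ a_\alpha$. No root is trivial on $\eta(I_L)$, so $Z_{\hG}(\varphi(I_F))^\circ\subset\hT$. Every twist of $\varphi$ therefore acts through $w$ on the direct summand $(\Lie\hT)^*$ of $\g^*$. By~\eqref{eq-torsion}, every twist is obstructed.
\end{proof}

\begin{lemma}\label{lem-tori}
Suppose $G$ is absolutely simple and $\ell$ is banal. If a parameter normalizes a torus $T'\subset\hG$, then $H^0(W_F,\Lie T'\otimes\omega)=0$.
\end{lemma}
\begin{proof}
We may assume $T'\subset\hT$. By Lemma~\ref{lem-normalizer}, the action of $W_F$ on $T'$ is induced by a section $w$ as above. Since $\Lie T'\subset\Lie\hT\cong(\Lie\hT)^*$ and $G(F)$ has no element of order $\ell$, the result follows from~\eqref{eq-torsion}.
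\end{proof}

The adjoint group of $\hG$ is the product of the groups induced from the $W_{F_i}$-groups $\hG_i$. By restriction and projection, a parameter $\varphi$ for $G$ gives a parameter $\varphi_i$ for each $G_i$. By Shapiro's lemma, a family $(\varphi_i)$ arises in this way whenever each $\varphi_i$ lifts to the simply connected cover of $\hG_i$.

\begin{lemma}\label{lem-devissage}
Suppose $\ell$ is banal for $G$. Then $\ell$ is banal for each $G_i$, and $X_\varphi$ is generically reduced if and only if every $X_{\varphi_i}$ is.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-numerical}, the kernel of $\prod G_i(F_i)\to G(F)$ has order prime to $\ell$. Hence $G_i(F_i)$ has no element of order $\ell$, which proves the first assertion.

The center of $\g$ is a direct summand of $\Lie\hT$. It contributes nothing to $H^0(W_F,\g^*\otimes\omega)$, by~\eqref{eq-torsion} for the trivial section. Shapiro's lemma now shows that $\varphi$ is unobstructed if and only if all the $\varphi_i$ are.

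It remains to compare twists. The group $Z_{\hG}(\varphi(I_F))^\circ$ surjects onto its analogue in the adjoint group. The latter is a product of copies of the groups $Z_{\hG_i}(\varphi_i(I_{F_i}))^\circ$. For each $i$, the number of copies is the residue degree of $F_i/F$, and $\varphi(\Fr)$ permutes them cyclically. Thus twisting $\varphi$ twists each $\varphi_i$. Every family of twists is obtained, by using elements supported in one copy for each $i$.
\end{proof}

\section{Associated cocharacters}\label{associated}

Let $H$ be a connected reductive group over $\C$, or over $k$ with $\ell\nmid6|\Omega_H|$. Let $N\in\h$ be nilpotent. A cocharacter $\lambda$ is \emph{associated} to $N$ if $\Ad(\lambda(t))N=t^2N$ and $\lambda$ takes values in the derived group of a Levi subgroup in whose Lie algebra $N$ is distinguished. Write $\h(j)$ for the weight spaces of $\lambda$. We need the following facts from~\cite[\S\S4--5]{jantzen}.
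\begin{itemize}
\item Associated cocharacters exist. The unipotent radical $U_N$ of $Z_H(N)$ acts simply transitively on them.
\item We have $Z_H(N)=R\ltimes U_N$, where $R=Z_H(N,\lambda)$ is reductive.
\item The centralizer $\h^N$ has non-negative weights, and $\ad N:\h(j)\to\h(j+2)$ is surjective for $j\geq-1$.
\item If $S$ is a maximal torus of $R$, then $N$ is distinguished in $\Lie Z_H(S)$ and $\lambda$ takes values in the derived group of $Z_H(S)$. Hence $\lambda$ is associated to $N$ in the centralizer of any torus of $R$.
\end{itemize}
All automorphisms below are induced by elements of a linear algebraic group containing $H$.

\begin{lemma}\label{lem-fixed}
A semisimple automorphism $\theta$ of $H$ which multiplies $N$ by a scalar fixes a cocharacter associated to $N$.
\end{lemma}
\begin{proof}
The algebraic group generated by $\theta$ and $Z_H(N)$ acts on the set of associated cocharacters. It is therefore the semidirect product of the stabilizer of one of them with $U_N$. A diagonalizable subgroup of such a product is $U_N$-conjugate into the first factor.
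\end{proof}

For the rest of this section, $H$ is simple and $\sigma$ is a pinned automorphism.

\begin{definition}
A \emph{triple} $\tau=(c,\lambda,N)$ for $(H,\sigma)$ consists of a semisimple element $c\in H\sigma$, a nilpotent $N\in\h^c$, and a cocharacter $\lambda$ associated to $N$ and fixed by $c$. It is \emph{discrete} if it is centralized by no non-trivial torus of $H$. We put
\[ \Delta_\tau(r)=\det\bigl(1-r^2\lambda(r)c\mid\h^N\bigr)=\prod(1-\zeta r^{j+2}), \]
where $(\zeta,j)$ runs through the joint eigenvalues of $c$ and weights of $\lambda$ on $\h^N$.
\end{definition}

\begin{lemma}\label{lem-transfer}
Discrete triples over $\C$ and over $k$ correspond by lifting and reduction. That is, up to conjugacy, each of them comes from data $(c,\lambda,N)$ over $\Zl$, with $c$ of finite order prime to $\ell$, which form a discrete triple in both fibers. The polynomial $\Delta_\tau$ is compatible with this reduction.
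\end{lemma}
\begin{proof}
Put $H_c=Z_H(c)^\circ$. We first claim that $(c,\lambda,N)$ is a discrete triple if and only if $H_c$ is semisimple, $N$ is distinguished in $\h^c$, and $\lambda$ is a cocharacter of $H_c$ giving $N$ weight $2$. If the triple is discrete, then $Z_{H_c}(N)^\circ$ is unipotent, so these conditions hold. Conversely, assume that they hold. Lemma~\ref{lem-fixed} gives a cocharacter $\lambda'$ of $H_c$ which is associated to $N$ in $H$. The stabilizer in $H_c$ of the line through $N$ has rank $1$, so $\lambda$ and $\lambda'$ are conjugate under $Z_{H_c}(N)$. This proves the claim.

After conjugation, $c=t\sigma$ with $t\in(T^\sigma)^\circ$, and $\lambda$ takes values in this torus. Over $k$, the element $t$ has finite order prime to $\ell$. The same holds over $\C$ when $H_c$ is semisimple, since by Kac's classification~\cite[Chapter 8]{kac} the order of $c$ involves only primes dividing $6|\Omega_H|$. We may therefore identify the two possible sets of elements $t$ by Teichm\"uller lifting. This preserves the root datum of $H_c$ and the dimensions of the joint eigenspaces of $(c,\lambda)$ on $\h$.

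By the Bala--Carter--Pommerening theorem~\cite[\S4]{jantzen}, the cocharacters belonging to distinguished elements of $\h^c$ are the same in both characteristics. The corresponding elements $N$ form a dense open subset of $\h^c(2)$ in each fiber, so we can choose $N$ over $\Zl$. Finally, $\h^N(j)$ is the kernel of the $c$-equivariant surjection $\h(j)\to\h(j+2)$. Thus the joint eigenspaces on $\h$ determine $\Delta_\tau$.
\end{proof}

For semisimple $s\in H\sigma$, we write $\h_a$ for the $a$-eigenspace of $s$.

\begin{lemma}\label{lem-dense}
Work over $\C$, let $r\in\C^\times$, and put $v=r^2$.
\begin{enumerate}
\item If $s=\lambda(r)c$ for a triple $\tau$, then $\Delta_\tau(r)\neq0$ if and only if the $Z_H(s)$-orbit of $N$ is open in $\h_v$. In any case,
\[ \dim\h_1-\dim\h_v=\dim\h^N_1-\dim\h^N_{1/v}. \]
\item If $P_{H,\sigma}(v)\neq0$, then every semisimple $s\in H\sigma$ equals $\lambda'(r)c'$ for a triple $\tau'$ with $\Delta_{\tau'}(r)\neq0$.
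\end{enumerate}
\end{lemma}
\begin{proof}
The cokernel of $\ad N:\h_1\to\h_v$ is dual to $\h^N_{1/v}$, which proves (1).

For (2), suppose $\h_v$ contains a non-zero semisimple element $x$. Then $s$ normalizes the connected center of $Z_H(x)$ and has eigenvalue $v$ on its Lie algebra. By Lemma~\ref{lem-normalizer}, this gives $P_{H,\sigma}(v)=0$, a contradiction. Hence $\h_v$ consists of nilpotent elements. Since $[\h,x]\cap\h_v=[\h_1,x]$ for $x\in\h_v$, each nilpotent orbit meets $\h_v$ in finitely many $Z_H(s)$-orbits. So there is an open orbit. Take $N'$ in it, choose an associated $\lambda'$ fixed by $s$, and put $c'=\lambda'(r)^{-1}s$.
\end{proof}

We postpone the proof of the following proposition to \S\ref{calculations}.

\begin{prop}\label{prop-calculation}
Work over $\C$. Let $v=r^2$ be a root of unity of order $e$, with $P_{H,\sigma}(v)\neq0$.
\begin{enumerate}
\item If $\Delta_\tau(r)=0$ for some discrete triple $\tau$, then $e\in\E(H,\sigma)$.
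\item If $e\in\E(H,\sigma)$, there are non-conjugate discrete triples $\tau$ and $\tau'$ such that $\Delta_\tau(r)=0$ and $\lambda(r)c$ is conjugate to $\lambda'(r)c'$.
\end{enumerate}
\end{prop}

From now on, $r_0$ denotes the root of unity of order prime to $\ell$ which is congruent to the positive square root $\sqrt q$. If $c$ has finite order prime to $\ell$, then every factor of $\Delta_\tau(r_0)$ is either zero or a unit. Therefore
\begin{equation}\label{eq-unit}
\Delta_\tau(\sqrt q)\in\Zl^\times\iff\Delta_\tau(r_0)\neq0.
\end{equation}

\section{Reducedness of $X_G$}\label{reducedness}

In the next two propositions, $G$ is absolutely simple and $\ell$ is banal. We write $(J,\sigma)$ for the pair attached to $G$, and $e$ for the order of $q$ modulo $\ell$.

We first construct components from discrete triples. We avoid the exponential map, since a banal prime may be smaller than the Coxeter number.

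\begin{prop}\label{prop-component}
Let $\tau$ be a discrete triple for $(J,\sigma)$ over $\C$, and put $\Phi=\lambda(\sqrt q)c$. The $\ell$-adic parameter attached to $(\Phi,N)$ has an integral model whose reduction $\varphi$ has the following property: $X_\varphi$ is generically reduced if and only if $\Delta_\tau(\sqrt q)$ is a unit.
\end{prop}
\begin{proof}
Take $\tau$ over $\Zl$ as in Lemma~\ref{lem-transfer}, and let $\mathfrak j=\Lie J$. For $i\geq1$, let $U_i\subset J$ be generated by the root groups of $\lambda$-weight at least $i$, so that $U_i/U_{i+1}\cong\mathfrak j(i)$. Choose $u\in U_2(\Zl)$ with image $N$.

Conjugation by an element of $U_i$ with image $y$ changes $u$ by $[y,N]$ modulo $U_{i+3}$. The maps $\ad N:\mathfrak j(i)\to\mathfrak j(i+2)$ are surjective over $k$, and hence over $\Zl$. By successive approximation, $U_1(\Zl)$ acts transitively on the elements of $U_2(\Zl)$ with image $N$. The same holds for $qN$. Both $\Phi u\Phi^{-1}$ and $u^q$ have image $qN$, so there is some $\Phi'\in U_1(\Zl)\Phi$ with
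\[ \Phi'u\Phi'^{-1}=u^q. \]
We obtain an integral parameter by sending $w\in I_F$ to $u^{t_\ell(w)}\rtimes w$ and using $\Phi'$ as the Frobenius. Over $\overline{\mathbf Q}_\ell$, we may conjugate by $U_1$ so that $\log u=N$. Then $\Phi'\in U_N\Phi$. Since $\Phi$ has no fixed vector on $\Lie U_N$, the element $\Phi'$ is $U_N$-conjugate to $\Phi$. So this is a model of the required parameter.

Now work over $k$. The inertia invariants in $\g$ are $\mathfrak j^u$, and the connected centralizer of inertia is $Z_J(u)^\circ$. For the filtration defined by $\lambda$, the leading term of $\Ad(u)-1$ is $\ad N$. Thus $\operatorname{gr}(\mathfrak j^u)\subset\mathfrak j^N$. On the other hand, the parabolic subgroup $Q=Z_J(\lambda)U_1$ normalizes $U_2$, so
\[ \dim Z_Q(u)\geq\dim Q-\dim U_2=\dim\mathfrak j^N. \]
It follows that $\operatorname{gr}(\mathfrak j^u)=\mathfrak j^N$ and $Z_J(u)^\circ\subset Q$.

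Let $g\in Z_J(u)^\circ$. Its image $\bar g$ in $Z_J(\lambda)$ fixes $N$, and so lies in $R^\circ$. The element $g\Phi'$ acts on $\operatorname{gr}(\mathfrak j^u)$ as $\bar g\Phi$. Since $\tau$ is discrete, $c$ has finitely many fixed points on $R^\circ$, and so $x\mapsto xc(x)^{-1}$ is surjective on $R^\circ$~\cite[Theorem 10.1]{steinberg}. Thus $\bar g\Phi$ is $R^\circ$-conjugate to $\Phi$, and
\[ \det(1-qg\Phi'\mid\mathfrak j^u)=\Delta_\tau(\sqrt q)\quad\text{in }k \]
for every $g$. Now apply Lemma~\ref{lem-components}.
\end{proof}

\begin{prop}\label{prop-reduced}
Suppose $G$ is simply connected and $e\notin\E(J,\sigma)$. Then every parameter has an unobstructed twist.
\end{prop}
\begin{proof}
The group $\hG$ is adjoint, so we may view a parameter $\varphi$ as a homomorphism to $\Aut(\hG)$. By Lemma~\ref{lem-numerical}, $\ell$ exceeds the Coxeter number. There is therefore an $\Aut(\hG)$-equivariant isomorphism $\exp$ from the nilpotent cone to the unipotent variety, which is a homomorphism on each line~\cite{bdp}. We write $\log$ for its inverse.

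\emph{Step 1: the centralizer of inertia.} Let $D=\varphi(\ker t_\ell)$, a finite group of order prime to $\ell$. The group $H=(\hG^D)^\circ$ is reductive, with Lie algebra $\h=\g^D$. By Lemma~\ref{lem-normalizer}, applied to a maximal torus of $H$, we have $\ell\nmid|\Omega_H|$, and the stabilizer of $H$ in $\Aut(\hG)$ has image of order prime to $\ell$ in $\Out(H)$. So if an element of this stabilizer acts on $H$ with $\ell$-power order, it acts as conjugation by a unique unipotent element of $H$.

In particular, there is a unipotent $u\in H$ such that $w\in I_F$ acts on $H$ as conjugation by $u^{t_\ell(w)}$. Let $\theta$ be the action of $\varphi(\Fr)$ on $H$, and put $N=\log u$. By uniqueness, $\theta(u)=u^q$, so $\theta N=qN$. The twists of $\varphi$ are given by $Z_H(N)^\circ$, and
\[ H^0(W_F,\g\otimes\omega)=\ker(1-q\theta\mid\h^N). \]
The unipotent part of $\theta$ is conjugation by a unipotent element $x\in H$ which fixes $N$. The one-parameter subgroup through $x$ shows that $x\in Z_H(N)^\circ$. After twisting by $x^{-1}$, we may assume that $\theta$ is semisimple.

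We will need the following statement.
\begin{itemize}
\item[$(*)$] If $g\in H$ and $g\theta$ normalizes a torus $T'\subset H$, then $q^{-1}$ is not an eigenvalue of $g\theta$ on $\Lie T'$.
\end{itemize}
Indeed, $w\mapsto u^{-t_\ell(w)}\varphi(w)$ is a homomorphism on $I_F$. It is equivariant for $\varphi(\Fr)$, and its image centralizes $H$. It therefore extends to a parameter sending $\Fr$ to $g\varphi(\Fr)$. Applying Lemma~\ref{lem-tori} to this parameter gives $(*)$.

\emph{Step 2: passage to a Levi subgroup.} Choose a cocharacter $\lambda$ associated to $N$ in $H$ and fixed by $\theta$, and write $\theta=\lambda(\sqrt q)c$. Let $S$ be a maximal torus of $R^c$, and put $M=Z_H(S)$. Twisting by $z\in S$ multiplies $\theta$ by $\mu(z)$ on the $\mu$-weight space of $S$. For general $z$, the eigenvalue $q^{-1}$ thus occurs on no weight space with $\mu\neq0$. It suffices to show that $q^{-1}$ is not an eigenvalue of $\theta$ on $\mathfrak m^N$.

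Suppose that it is. By $(*)$, it does not occur on the center of $\mathfrak m$. Hence there is a simple factor $M_1$ of $M$, whose $\theta$-orbit has length $f$, such that $q^{-f}$ is an eigenvalue of $\theta^f$ on $\mathfrak m_1^N$. Let $\sigma_1$ be the outer class of $\theta^f$ on $M_1$.

The data $(c^f,\lambda,N)$ project to a triple $\tau_1$ for the adjoint group of $M_1$, and $\Delta_{\tau_1}(q^{f/2})=0$ in $k$. This triple is discrete. For if a non-trivial torus of $M_1$ centralized it, its image under $y\mapsto y\,c(y)\cdots c^{f-1}(y)$ would enlarge $S$ in $R^c$.

Let $T_1$ be a maximal torus of $M_1$. If $g\in M_1$ and $g\theta^f$ normalizes $T_1$, then $g\theta$ normalizes $\prod_{i<f}\theta^i(T_1)$. So $(*)$ shows that no element of $\Omega_{M_1}\sigma_1$ has eigenvalue $q^{-f}$ on $\Lie T_1$. Therefore $P_{M_1,\sigma_1}(r_0^{2f})\neq0$. Lemma~\ref{lem-transfer} and Proposition~\ref{prop-calculation} now give
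\begin{equation}\label{eq-factor}
e/\gcd(e,f)\in\E(M_1,\sigma_1).
\end{equation}
In particular, $(M_1,\sigma_1)$ is not classical. We show that this leads to a contradiction.

\emph{Step 3: classical groups.} Suppose $(J,\sigma)$ is classical. Then the subgroup of $\Aut(\hG)$ generated by $\hG$ and $\varphi(W_F)$ acts on a semisimple algebra with involution $A$, whose skew elements form $\g$ up to a central summand. We take $A=\End(V)$ in the orthogonal and symplectic cases, and $A=\End(V)\times\End(V)^{\mathrm{op}}$ in type $A$.

The group $DS$ is linearly reductive, so the trace form stays non-degenerate on $A^{DS}$. Hence $A^{DS}$ is again a semisimple algebra with involution. Its skew elements form a product of general linear, orthogonal, and symplectic Lie algebras, with derived algebra $[\mathfrak m,\mathfrak m]$. Moreover, an automorphism of $A^{DS}$ compatible with the involution acts through a similitude on any factor $\mathfrak{so}_8$ which it preserves, so it does not induce triality. Thus $(M_1,\sigma_1)$ is classical, a contradiction.

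\emph{Step 4: exceptional groups.} Suppose $(J,\sigma)$ is not classical. By Lemma~\ref{lem-numerical} and our hypothesis, $e$ appears nowhere in the row of $(J,\sigma)$ in Table~\ref{table-main}. If $M=\hG$, then $G$ is unramified, $f=1$, and $\sigma_1=\sigma$, so~\eqref{eq-factor} is already a contradiction.

Otherwise $f\dim M_1<\dim\hG$. We also have $f\rank M_1\leq\rank J$. Indeed, $D$ surjects onto the image of $I_F$ in $\Out(\hG)$, and the rank of the fixed group of a semisimple automorphism depends only on its outer class. These bounds and~\eqref{eq-factor} leave the following possibilities.
\begin{itemize}
\item The factor has type $G_2$ or ${}^3D_4$, so $4\mid e\mid4f$. If $J$ has type $G_2$ or $D_4$, then $f=1$ and $e=4$. Otherwise $e\in\{4,8,12\}$, or $J$ has type $E_8$ and $e=16$.
\item The factor has type $F_4$. Then $J$ has type $F_4$ or $E_n$. Either $e\in\{5,9,10\}$, or $J$ has type $E_8$ and $e\in\{18,20\}$.
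\item The factor has type $E_6$ or ${}^2E_6$. Then $J$ has type $E_7$ or $E_8$, and $e\in\{5,9,10,14\}$.
\item The factor has type $E_7$. Then $J$ has type $E_8$, and $e\in\{15,16\}$.
\end{itemize}
In every case $e$ appears in the row of $(J,\sigma)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-list}]
By Proposition~\ref{prop-nonbanal}, we may assume that $\ell$ is banal. If no $q_i$ has order in $\E(J_i,\sigma_i)$, then $X_G$ is reduced by Proposition~\ref{prop-reduced} and Lemmas~\ref{lem-components} and~\ref{lem-devissage}.

Suppose that the order of some $q_i$ lies in $\E(J_i,\sigma_i)$. By Proposition~\ref{prop-calculation} and~\eqref{eq-unit}, there is a discrete triple $\tau$ for which $\Delta_\tau(\sqrt{q_i})$ is not a unit. Proposition~\ref{prop-component} gives a parameter $\varphi_i$ whose component is not generically reduced. By construction, it lifts to the simply connected cover of $\hG_i$. It therefore comes from a parameter $\varphi$ for $G$, and $X_\varphi$ is not generically reduced by Lemma~\ref{lem-devissage}.
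\end{proof}

\section{Discrete series modulo $\ell$}\label{discrete}

Until the proof of Theorem~\ref{thm-main}, we assume that $G$ is unramified, adjoint, and absolutely simple, and that $\ell$ is banal. Thus $\hG$ is simply connected, and Frobenius acts on it by $\sigma$. In this section $\hG$ is a complex group.

The irreducible Iwahori-spherical complex representations of $G(F)$ are classified in~\cite{kl} when $G$ is split, and in~\cite[Theorem A]{solleveld} in general. We need only the generic ones. There is exactly one for each Satake parameter, that is, for each semisimple class in $\hG\sigma$. Its monodromy operator lies in the open orbit on the $q$-eigenspace.

Let $\tau$ be a triple with $c$ of finite order. Write $\pi(\tau)$ for the generic representation with Satake parameter $\Phi=\lambda(\sqrt q)c$. Absolute values show that $\Delta_\tau(\sqrt q)\neq0$, so its parameter is $(\Phi,N)$, by Lemma~\ref{lem-dense}. The representation $\pi(\tau)$ is tempered, and it determines $\tau$ up to conjugacy. The generic Iwahori-spherical discrete series are the $\pi(\tau)$ with $\tau$ discrete. We have
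\[ L(1,\pi(\tau),\Ad)^{-1}=\det(1-q^{-1}\Phi^{-1}\mid\g^N), \]
which is $\Delta_\tau(\sqrt q)$ times an $\ell$-adic unit. For discrete $\tau$, we let $X_{\pi(\tau)}$ be the component given by Proposition~\ref{prop-component}.

Let $I\subset K$ be an Iwahori subgroup and a hyperspecial subgroup. Each $\pi(\tau)$ is a subquotient of an integral unramified principal series, and so is integral. Since $\ell$ is banal, taking $I$-invariants is exact, and every irreducible subquotient of an unramified principal series over $k$ has non-zero $I$-invariants; see~\cite[Chapter II]{vigneras} and~\cite[\S4]{dhkm-banal}. We may therefore compute the constituents of $r_\ell(\pi(\tau))$ from modules for the Hecke algebra.

Let $\Lambda$ be $\C$, $\Zl$, or $k$, and let $\HH$ be the Hecke algebra of $(G(F),I)$ over $\Lambda$. It contains the Bernstein subalgebra $A=\Lambda[X^*(\hT)^\sigma]$, whose elements we view as functions of $t\sigma\in\hT\sigma$. The subalgebra $A^{\Omega^\sigma}$ is central. Let $\varepsilon$ be the idempotent of the sign character of the Hecke algebra of $(K,I)$. Then $\HH\varepsilon=A\varepsilon$ and $\varepsilon\HH=\varepsilon A$ are free of rank one over $A$. An irreducible Iwahori-spherical complex representation $\pi$ is generic if and only if $\varepsilon\pi^I\neq0$; see~\cite[Theorem B]{solleveld} or~\cite[Corollary 5.2]{luo}.

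For $f\in A$ we have
\begin{equation}\label{eq-macdonald}
\varepsilon f\varepsilon=\frac{S_q(f)}{[K:I]}\,\varepsilon,\qquad
S_v(f)=\sum_{w\in\Omega^\sigma}w\left(f\cdot\frac{\det(1-v\,t\sigma\mid\widehat{\mathfrak n})}{\det(1-t\sigma\mid\widehat{\mathfrak n})}\right),
\end{equation}
where $\widehat{\mathfrak n}$ is the nilradical of the standard Borel subalgebra. This is Macdonald's formula for the spherical idempotent~\cite[\S5.5]{macdonald}, \cite{casselman}, transported by the Iwahori--Matsumoto involution. The other usual normalizations replace $\widehat{\mathfrak n}$ by its opposite or $t$ by $t^{-1}$, and do not affect the ranks below. If $f$ is a character, then $S_v(f)$ is an invariant Laurent polynomial with coefficients in $\Z[v]$.

\begin{lemma}\label{lem-rank}
Let $\Lambda$ be $\C$ or $k$, and let $z$ be a character of $A^{\Omega^\sigma}$. There is a unique simple $\HH$-module $L(z)$ with central character $z$ and $\varepsilon L(z)\neq0$. Its dimension is the rank of the bilinear form $(f,f')\mapsto z(S_q(ff'))$ on $A$.
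\end{lemma}
\begin{proof}
Any such module is a quotient of $V=\HH\varepsilon\otimes_z\Lambda$. By~\eqref{eq-macdonald}, the space $\varepsilon V$ is a line, and it generates $V$. Thus a submodule is proper if and only if it is killed by $\varepsilon$. The unique maximal submodule is therefore $\{x\in V:\varepsilon Ax=0\}$, and~\eqref{eq-macdonald} gives its codimension.
\end{proof}

It follows that $r_\ell(\pi(\tau))$ contains the constituent corresponding to $L(z)$, where $z$ is the reduction of the Satake parameter. This depends only on the conjugacy class of $\lambda(r_0)c$.

\begin{prop}\label{prop-irreducible}
Let $\tau$ be a triple with $c$ of finite order prime to $\ell$. If $\Delta_\tau(r_0)\neq0$, then $r_\ell(\pi(\tau))$ is irreducible.
\end{prop}
\begin{proof}
We may assume that $c\in\hT^\sigma\sigma$ and that $\lambda$ takes values in the torus $\hT^\sigma$. We treat the two cases
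\[ (\Lambda,r)=(\C,\sqrt q)\qquad\text{and}\qquad(\Lambda,r)=(\Zl,r_0) \]
together, and we put $v=r^2$ and $s=\lambda(r)c$. We will show that in both cases the form $S_v(ff')(s)$ is pulled back from a perfect form on a free quotient of $A$, whose rank $m$ is independent of the case. Lemma~\ref{lem-rank} then shows that $\pi(\tau)^I$ and the constituent $L(z)$ of its reduction both have dimension $m$, which proves the proposition.

\emph{Step 1: the fixed point variety.} Let $\B$ be the variety of Borel subalgebras of $\g$. The group $\hG^s$ is connected~\cite[Theorem 8.1]{steinberg}, and $\B^s$ is a disjoint union of flag varieties of $\hG^s$. Put
\[ \widetilde V=\{(\mathfrak b,x)\in\B^s\times\g_v:x\in\mathfrak b\},\qquad Y=\{\mathfrak b\in\B^s:N\in\mathfrak b\}, \]
and let $C=Z_{\hG}(s,N)$. Then $\widetilde V$ is a vector bundle over each component of $\B^s$. By Lemma~\ref{lem-dense}, the orbit of $N$ is open in $\g_v$, so $\hG^s\times^CY$ is open in $\widetilde V$. By generic smoothness and homogeneity, the map $\widetilde V\to\g_v$ is smooth over this orbit. Hence $Y$ is smooth and projective, and it is the transversal zero locus of the section $N$ of the bundle $(\g/\mathfrak b)_v$ on $\B^s$.

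The cocharacter $\lambda$ acts on $Y$. Its fixed locus $Y_0$ consists of the Borel subalgebras which contain $N$ and are fixed by $c$ and $\lambda$, so it does not depend on $r$. It is a disjoint union of copies of the $\lambda$-fixed locus in the Springer fiber of $N$ for $\hG^c$. By~\cite[\S3]{dlp}, the integral homology of this fixed locus is torsion-free, vanishes in odd degrees, and is spanned by algebraic cycles. The Bia\l ynicki-Birula decomposition gives the same properties for $Y$.

Let $K(Y)$ denote topological $K$-theory. By the Atiyah--Hirzebruch spectral sequence, $K(Y)$ is free and is spanned by classes of coherent sheaves. The pairing $(y,y')\mapsto\chi(Y,yy')$ on $K(Y)$ is unimodular, since it induces Poincar\'e duality on the graded pieces.

\emph{Step 2: the component group.} We have $C=R^c\ltimes U_N^s$, so $\Gamma=\pi_0(C)=\pi_0(R^c)$ does not depend on $r$. Every component of a reductive group contains an element of finite order~\cite[\S5]{bellovin}. If $a\in R^c$ has finite order, its trace on $H^*(Y,\mathbf Q)$ is the Euler characteristic of $Y^a$. Since $a$ commutes with $\lambda$, this equals the Euler characteristic of $Y_0^a$. Therefore
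\[ m=\rank K(Y)^\Gamma=\dim H^*(Y_0,\mathbf Q)^\Gamma \]
is the same in both cases.

We claim that $\ell\nmid|\Gamma|$. It suffices to show that every $x\in R^c$ of $\ell$-power order lies in the identity component. Choose a $c$-stable maximal torus $T'$ of the connected group $Z_{\hG}(x)$. Let $\Theta$ be the group of automorphisms of $T'$ generated by $c$ and the Weyl group of $Z_{\hG}(x)$. Its order is prime to $\ell$, by Lemma~\ref{lem-normalizer}. The norm map of $\Theta$ sends $T'$ into the torus $(T'^\Theta)^\circ$, and sends $x$ to $x^{|\Theta|}$. So $x$ lies in this torus. The torus is fixed by $c$ and central in $Z_{\hG}(x)$, so it lies in $R^c$. This proves the claim.

It follows that the ring $\mathcal R=(K(Y)\otimes\Lambda)^\Gamma$ is free of rank $m$ over $\Lambda$, and that the pairing $\chi(Y,yy')$ is perfect on it.

\emph{Step 3: the Lefschetz formula.} A character $x\in X^*(\hT)^\sigma$ defines a $\hG\rtimes\langle\sigma\rangle$-equivariant line bundle $\mathcal L_x$ on $\B$, whose fiber at the base point is $x$. Let $\mathcal N$ be the cotangent bundle of $\B$. Then
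\[ S_v(x)(t\sigma)=\sum_{i,j}(-1)^i(-v)^j\operatorname{tr}\bigl(t\sigma\mid H^i(\B,\mathcal L_x\otimes\textstyle\bigwedge^j\mathcal N)\bigr). \]
For general $t$, this is the fixed point formula, since the fixed points are isolated and indexed by $\Omega^\sigma$. Both sides are regular in $t$, so it holds for all $t$.

Define a ring homomorphism $\rho:A\to K(\B^s)\otimes\Lambda$ by sending $x$ to $[\mathcal L_x]$ times the locally constant eigenvalue of $s$ on $\mathcal L_x$. Let $\mathcal N_a$ be the $a$-eigenbundle of $s$ in $\mathcal N|_{\B^s}$, and write $\bigwedge_y\mathcal F=\sum_jy^j[\bigwedge^j\mathcal F]$. The fixed point formula for $s$~\cite[\S5.11]{cg} gives
\[ S_v(f)(s)=\chi\bigl(\B^s,\rho(f)\cdot\xi\cdot\textstyle\bigwedge_{-1}\mathcal N_{1/v}\bigr),\qquad
\xi=\dfrac{\prod_{a\neq1/v}\bigwedge_{-va}\mathcal N_a}{\prod_{a\neq1}\bigwedge_{-a}\mathcal N_a}. \]
All factors of $\xi$ are units, because the numbers $1-va$ and $1-a$ which occur are units of $\Lambda$. When $\Lambda=\Zl$, this uses that $s$ and $v$ have finite order prime to $\ell$.

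The bundle $\mathcal N_{1/v}$ is dual to $(\g/\mathfrak b)_v$. By Step 1 and the Koszul resolution, $\bigwedge_{-1}\mathcal N_{1/v}=[\mathcal O_Y]$. Hence
\[ S_v(ff')(s)=\chi\bigl(Y,\rho(f)\rho(f')\xi\bigr). \]
Classes restricted from $\B^s$ lie in $\mathcal R$, since $\hG^s$ is connected. In particular, $\xi$ restricts to a unit of $\mathcal R$. It remains to prove that both maps
\[ A\longrightarrow K(\B^s)\otimes\Lambda\longrightarrow\mathcal R \]
are surjective.

\emph{Step 4: the first map.} The $K$-theory of a flag variety is generated by line bundles. On a component of $\B^s$, the $\mathcal L_x$ generate a subgroup of the Picard group which contains the root lattice of $\hG^s$ multiplied by the order of $\sigma$. Its index $n$ is therefore finite and prime to $\ell$. If $\mathcal M^{\otimes n}=\mathcal L_x$, the binomial series expresses $[\mathcal M]$ as a polynomial in $[\mathcal L_x]$ over $\Z[1/n]$. So $A$ surjects onto the factor belonging to each component.

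The components are the $\hG^s$-orbits of the torus-fixed points indexed by $w\in\Omega^\sigma$. Write $s=t\sigma$. The factor indexed by $w$ is supported at the image of $w^{-1}(t)$ in $\operatorname{Spec}A=\hT/(1-\sigma)\hT$. If $w$ and $w'$ give the same point, then $w'w^{-1}$ has a representative centralizing $s$, and so they index the same component. Distinct points remain distinct over $k$ when $\Lambda=\Zl$, since they have order prime to $\ell$. The Chinese remainder theorem now shows that $\rho$ is surjective.

\emph{Step 5: the second map.} We use the standard properties of equivariant algebraic $K$-theory~\cite[Chapter 5]{cg}. The restriction map
\[ K_0^{\hG^s}(\B^s)\cong K_0^{\hG^s}(\widetilde V)\longrightarrow K_0^{\hG^s}(\hG^s\times^CY)\cong K_0^C(Y) \]
is surjective, because $\hG^s\times^CY$ is open in the smooth variety $\widetilde V$. So it suffices to show that $C$-equivariant classes span $\mathcal R$.

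Let $y\in K(Y)$. It is algebraic by Step 1. Let $B_C$ be a Borel subgroup of $C^\circ$. Since $B_C$ is connected and solvable, $y$ lifts to $K_0^{B_C}(Y)=K_0^C(C/B_C\times Y)$. Multiply a lift by $\bigwedge_{-1}T^*(C/B_C)$ and push forward to $Y$. On each component of $C/B_C$, the class $\bigwedge_{-1}T^*(C/B_C)$ is non-equivariantly $n_C$ times the class of a point, where $n_C$ is the order of the Weyl group of $C^\circ$. We have thus found a $C$-equivariant class with image $n_C\sum_{a\in\Gamma}ay$. Both $n_C$ and $|\Gamma|$ are prime to $\ell$, so these classes span $\mathcal R$.
\end{proof}

\begin{lemma}\label{lem-rigid}
Let $\pi$ be a discrete series and let $\pi'$ be an irreducible tempered representation, both integral. If $r_\ell(\pi)=r_\ell(\pi')$, then $\pi\cong\pi'$.
\end{lemma}
\begin{proof}
Since $\ell$ is banal, $\pi$ and $\pi'$ have isomorphic restrictions to every compact open subgroup. By the resolution of Schneider and Stuhler~\cite{ss}, the number $\sum_i(-1)^i\dim\operatorname{Ext}^i(\pi,\pi')$ depends only on these restrictions. The higher Ext groups from a discrete series to a tempered representation vanish~\cite{meyer}. Thus $\dim\Hom(\pi,\pi')=\dim\Hom(\pi,\pi)=1$.
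\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lvalue}]
Write $\pi=\pi(\tau)$. Conditions (1) and (2) are equivalent by Proposition~\ref{prop-component}. Condition (2) implies (3) by~\eqref{eq-unit} and Proposition~\ref{prop-irreducible}.

Suppose (2) fails, so that $\Delta_\tau(r_0)=0$. By Lemmas~\ref{lem-numerical} and~\ref{lem-dense}, we can write $\lambda(r_0)c=\lambda'(r_0)c'$ for a triple $\tau'$ with $\Delta_{\tau'}(r_0)\neq0$. The element $c'$ has finite order prime to $\ell$. By Proposition~\ref{prop-irreducible}, $r_\ell(\pi(\tau'))$ is irreducible, and by Lemma~\ref{lem-rank} it occurs in $r_\ell(\pi)$. The triples are not conjugate, so $\pi\not\cong\pi(\tau')$. Lemma~\ref{lem-rigid} shows that the two reductions differ, and so $r_\ell(\pi)$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Each condition implies that $\ell$ is banal, so we assume this. Then $\ell$ is banal for each $G_{i,\ad}$~\cite[Lemma 5.22]{dhkm}. The representations in question are tensor products of representations of the same kind of the groups $G_{i,\ad}(F_i)$. By Theorem~\ref{thm-list}, condition (1) can also be checked factor by factor. So we may assume that $G$ is adjoint and absolutely simple.

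Now (1) implies (2) by Theorem~\ref{thm-lvalue}, and (2) implies (3) by Lemma~\ref{lem-rigid}. If (1) fails, then the order of $q$ lies in $\E(\hG,\sigma)$, by Theorem~\ref{thm-list}. Proposition~\ref{prop-calculation}(2) gives non-isomorphic discrete series $\pi(\tau)$ and $\pi(\tau')$ whose Satake parameters have the same reduction. By Lemma~\ref{lem-rank} their reductions have a common constituent, so (3) fails.
\end{proof}

\section{Explicit calculations}\label{calculations}

We now prove Proposition~\ref{prop-calculation}. Write $[a]$ for the irreducible representation of $\SL_2$ of dimension $a$. A triple $\tau$ determines a homomorphism $\SL_2\to H$ commuting with $c$. This decomposes $\h$ into summands $(\zeta,[a])$, where $\zeta$ is the eigenvalue of $c$, and
\[ \Delta_\tau(r)=\prod(1-\zeta r^{a+1}). \]
Call a summand \emph{critical} if $\zeta r^{a+1}=1$. Throughout, $\tau$ is discrete and $v=r^2$ has order $e$.

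\subsection{Classical types}\label{calc-classical}
We show that a critical summand forces $P_{H,\sigma}(v)=0$. In inner type $A$, the element $c$ is central and $N$ is regular, so $\Delta_\tau(r)=\pm P_{H,\sigma}(v)$.

Suppose $H$ has type $B_n$, $C_n$, or $D_n$, and lift $c$ to an isometry of the standard representation $V$. The centralizer of $\tau$ is a product of classical groups on the multiplicity spaces. Discreteness therefore forces $V=\bigoplus(\zeta_i,[a_i])$, where the summands are distinct, $\zeta_i=\pm1$, and the $a_i$ are all odd in the orthogonal case and all even in the symplectic case.

The diagonal parts of $\h=\bigwedge^2V$ or $\operatorname{Sym}^2V$ give summands $(1,[2d-1])$ with $d$ even and $d\leq a_i$. The other parts give summands $(\zeta_i\zeta_j,[2d-1])$ with $1\leq d\leq(a_i+a_j)/2$. A critical summand thus gives $v^{2j}=1$ for some $1\leq j\leq n$, which suffices in types $B_n$ and $C_n$. In type $D_n$ we can take $j\leq n-1$, unless $V$ has two summands and $d=n$. In that case $\zeta_1\zeta_2=\det c$, so $v^n=\det c$. This is the remaining factor of $P_{H,\sigma}$.

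Suppose $H$ has outer type $A_{n-1}$, so that $P_{H,\sigma}(v)=\pm\prod_{j=2}^n((-v)^j-1)$. Then $c$ acts on $\mathfrak{gl}(V)$ as minus the adjoint for a non-degenerate $\SL_2$-invariant bilinear form. This induces a form on each multiplicity space. The isometry group of that form is a product of classical groups on the eigenspaces of its asymmetry, so it is finite only in dimension at most $1$. Hence $V=\bigoplus[a_i]$ with distinct $a_i$.

On the summand $[2d-1]$ of $\End([a_i])$, the element $c$ acts by $(-1)^d$. So if this summand is critical, then $(-v)^d=1$. On a summand $[a]$ of $\Hom([a_i],[a_j])\oplus\Hom([a_j],[a_i])$, the element $c^2$ acts by $(-1)^{a_i+a_j}=(-1)^{a+1}$. So if this summand is critical, then $(-v)^{a+1}=1$, with $a+1\leq a_i+a_j$. In both cases $-v$ has order at most $n$, and $P_{H,\sigma}(v)=0$.

\subsection{Exceptional types}
We prove part (1). First consider a critical summand with $\zeta=1$. It lies in a simple factor $\h'$ of $\h^c$, in which the component of $N$ is distinguished. So it has the form $[2d-1]$, with $e\mid d$.

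If $\h'$ is classical, then by \S\ref{calc-classical} an element of its Weyl group has eigenvalue $v$. Multiplying a representative by $c$ and applying Lemma~\ref{lem-normalizer} gives $P_{H,\sigma}(v)=0$, which is excluded. If $\h'$ is exceptional, the Jordan blocks of its distinguished elements~\cite{lawther} give the following possibilities for $d$:
\[
\begin{array}{ll}
G_2:\ 2,3,6; & E_7:\ d\leq10,\ 12,14,18;\\
F_4:\ d\leq6,\ 8,12; & E_8:\ d\leq12,\ 14,15,18,20,24,30;\\
E_6:\ d\leq6,\ 8,9,12. &
\end{array}
\]
By Table~\ref{table-gradings} below, either $\h'=\h$, or we have $G_2$ in ${}^3D_4$, or $F_4$ in ${}^2E_6$, or $E_6$ or $E_7$ in $E_8$. In each case all divisors of $d$ appear in the row of $(H,\sigma)$ in Table~\ref{table-main}.

Now consider summands with $\zeta$ of order $n>1$. The automorphisms with semisimple fixed algebra correspond to nodes of affine Dynkin diagrams~\cite[Chapter 8]{kac}. Table~\ref{table-gradings} lists the non-trivial ones. For each $n$, it gives the $\zeta$-eigenspace as a representation of $\h^c$, by dimension and up to automorphisms of $\h^c$. The eigenspaces for different $\zeta$ of the same order are isomorphic as $\SL_2$-modules.

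The last column gives the largest $a$ occurring in this eigenspace, with one entry for each distinguished class of $\h^c$. It is obtained by pairing the highest weight with the weighted Dynkin diagram and adding $1$. Distinguished elements are even, so all $a$ occurring in the eigenspace have the same parity as this entry. The stars are used in \S\ref{calc-congruences}.

\begin{table}[htp]
\small
\begin{tabular}{l|l|l|l|l}
type & $\h^c$ & $n$ & eigenspace & largest $a$\\ \hline
$G_2$ & $A_1A_1$ & 2 & $4\otimes2$ & $5^*$\\
 & $A_2$ & 3 & $3$ & $3$\\ \hline
${}^3D_4$ & $G_2$ & 3 & $7$ & $7,3$\\
 & $A_2$ & 3 & $10$ & $7$\\
 & $A_1A_1$ & $2;\,3;\,6$ & $4\otimes2;\ 3\otimes1;\ 2\otimes2$ & $5^*;\ 3;\ 3$\\ \hline
$F_4$ & $B_4$ & 2 & $16$ & $11,5$\\
 & $C_3A_1$ & 2 & $(\bigwedge^3_06)\otimes2$ & $11^*,7$\\
 & $A_2A_2$ & 3 & $6\otimes3$ & $7^*$\\
 & $A_3A_1$ & $2;\,4$ & $6\otimes3;\ 4\otimes2$ & $7;\ 5$\\ \hline
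$E_6$ & $A_5A_1$ & 2 & $20\otimes2$ & $11^*$\\
 & $A_2A_2A_2$ & 3 & $3\otimes3\otimes3$ & $7$\\ \hline
${}^2E_6$ & $F_4$ & 2 & $26$ & $17,11,9,5$\\
 & $C_4$ & 2 & $42$ & $17,11$\\
 & $B_3A_1$ & $2;\,4$ & $(7\otimes3)\oplus1;\ 8\otimes2$ & $9;\ 8^*$\\
 & $A_3A_1$ & $2;\,4$ & $(\operatorname{Sym}^2_06)\otimes1;\ 10\otimes2$ & $9;\ 8$\\
 & $A_2A_2$ & $2;\,3;\,6$ & $8\otimes1;\ 6\otimes3;\ 3\otimes3$ & $5;\ 7^*;\ 5$\\ \hline
$E_7$ & $D_6A_1$ & 2 & $32\otimes2$ & $17^*,13,11$\\
 & $A_7$ & 2 & $70$ & $17$\\
 & $A_5A_2$ & 3 & $15\otimes3$ & $11^*$\\
 & $A_3A_3A_1$ & $2;\,4$ & $6\otimes6\otimes1;\ 4\otimes4\otimes2$ & $9;\ 8$\\ \hline
$E_8$ & $E_7A_1$ & 2 & $56\otimes2$ & $29^*,23^*,19,17^*,13,11$\\
 & $D_8$ & 2 & $128$ & $29,23,19,17,11$\\
 & $E_6A_2$ & 3 & $27\otimes3$ & $19^*,15^*,11$\\
 & $A_8$ & 3 & $84$ & $19$\\
 & $D_5A_3$ & $2;\,4$ & $10\otimes6;\ 16\otimes4$ & $13,11;\ 14,11$\\
 & $A_7A_1$ & $2;\,4$ & $70\otimes1;\ 28\otimes2$ & $17;\ 14^*$\\
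 & $A_4A_4$ & 5 & $10\otimes5$ & $11^*$\\
 & $A_5A_2A_1$ & $2;\,3;\,6$ & $20\otimes2;\ 15\otimes3;\ 6\otimes3\otimes2$ & $11;\ 11;\ 9$
\end{tabular}
\medskip
\caption{The eigenspaces of $c$. Semicolons separate the values of $n$.}\label{table-gradings}
\end{table}

Let $(\zeta,[a])$ be critical. If $a$ is odd, then $v^{(a+1)/2}$ has order $n$, so $e$ is $n$ times a divisor of $(a+1)/2$. If $a$ is even, the table shows that $n=4$. Then $v^{a+1}=-1$, so $e$ is twice a divisor of $a+1$. We obtain the following restrictions.
\begin{itemize}
\item For $G_2$, $F_4$, $E_6$, and $E_7$, the integer $e$ is divisible by $2$ or $3$, and is at most $6$, $12$, $12$, and $18$, respectively.
\item For $E_8$, the integer $e$ is divisible by $2$, $3$, or $5$, and is at most $30$.
\item For ${}^3D_4$, the eigenspaces with entry $7$ are $[7]$ and $[7]\oplus[3]$. It follows that $e\mid12$.
\item For ${}^2E_6$, the eigenspaces with entry $17$ are $[17]\oplus[9]$ and $[17]\oplus[11]\oplus[9]\oplus[5]$. It follows that $e\in\{2,3,4,6,8,9,10,12,14,18\}$.
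\end{itemize}
All these integers appear in the relevant row of Table~\ref{table-main}. Since $P_{H,\sigma}(v)\neq0$, we conclude that $e\in\E(H,\sigma)$.

\subsection{Congruences}\label{calc-congruences}
We prove part (2). Every $e\in\E(H,\sigma)$ other than $5$ and $11$ equals $n(a-1)/2$ for a starred entry $a$ of Table~\ref{table-gradings}. Let $\tau$ be the corresponding triple, and put $s=\lambda(r)c$.

The number $\zeta=r^{1-a}$ has order $n$. The $\zeta$-eigenspace of $c$ is a tensor product of two non-trivial $\SL_2$-modules. By the Clebsch--Gordan rule, it contains at least as many copies of $[a-2]$ as of $[a]$. The summands $(\zeta,[a-2])$ are critical, so $\Delta_\tau(r)=0$.

A summand $(\zeta',[b])$ contributes to $\h^N_1$ exactly when $\zeta'r^{b-1}=1$. In that case $b>1$ by discreteness, and $e$ divides $n'(b-1)/2$, where $n'$ is the order of $\zeta'$. For $n'>1$, Table~\ref{table-gradings} shows that this happens only for the summands $(\zeta,[a])$. For $n'=1$ it does not happen. Indeed, $(b-1)/2$ is less than the Coxeter number of a factor of $\h^c$, and so is less than $e$, except possibly for $e=16$ in $E_8$. There the class is $E_7(a_3)+A_1$, for which $b\leq19$.

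Thus $\dim\h^N_1\leq\dim\h^N_{1/v}$, and Lemma~\ref{lem-dense} gives $\dim\h_1\leq\dim\h_v$. Let $\tau'$ be the triple provided by Lemma~\ref{lem-dense}(2). The orbit of $N'$ is open in $\h_v$, so $Z_H(s,N')$ is finite and $\tau'$ is discrete. It is not conjugate to $\tau$, because $\Delta_{\tau'}(r)\neq0$.

It remains to treat $e=5$ and $e=11$. We take $c=\sigma$, so that $Z_H(c)$ has type $F_4$ or $E_8$, respectively. For $e=5$, let $N$ and $N'$ have types $F_4(a_2)$ and $F_4$. For $e=11$, let them have types $E_8(b_4)$ and $E_8(a_1)$. The element $N$ has a Jordan block of size $2e-1$ on $\h^c$~\cite{lawther}, so $\Delta_\tau(r)=0$.

In Bourbaki's numbering, the values of the simple roots on $\lambda/2$ and $\lambda'/2$ are as follows:
\[
\begin{array}{c|c|c|c}
e & \lambda/2 & \lambda'/2 & \text{alcove representative}\\ \hline
5 & (0,1,0,1) & (1,1,1,1) & (0,1,0,1)\\
11 & (1,0,0,1,0,0,1,1) & (1,1,1,0,1,1,1,1) & (1,0,0,1,0,0,0,1)
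\end{array}
\]
Successive reflections in the walls of $e$ times the fundamental alcove carry both cocharacters to the one in the last column. They are therefore conjugate under the Weyl group modulo $e$ times the coroot lattice. Since $v$ has order $e$, the elements $\lambda(r)c$ and $\lambda'(r)c$ are conjugate. This completes the proof of Proposition~\ref{prop-calculation}.

\begin{example}\label{ex-g2}
Let $G=G_2$, and let $\alpha$ and $\beta$ be the short and long simple roots of $\hG$. The first line of Table~\ref{table-gradings} gives a generic discrete series $\pi$ whose Satake parameter satisfies $\alpha(\Phi)=q$ and $\beta(\Phi)=-q^{-1}$. The variety $Y_0$ consists of three points, and $\dim\pi^I=3$.

Let $\ell$ be an odd prime dividing $q^2+1$. Then $\ell$ does not divide $(q^2-1)(q^6-1)$, so it is banal. However, $-q^{-1}\equiv q$ modulo $\ell$, so $\Phi$ is congruent to the Satake parameter of the Steinberg representation. The reduction of the Steinberg representation is therefore a proper constituent of $r_\ell(\pi)$, and $X_\pi$ is not generically reduced.
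\end{example}

\end{document}
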